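\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\braid}{\textnormal{\textsc{Braid}}}
\newcommand{\fix}{\textnormal{\textsc{Fix}}}
\newcommand{\move}{\textnormal{\textsc{Move}}}
\newcommand{\comp}{\textnormal{\textsc{Cplx}}}
\newcommand{\cat}{\textnormal{CAT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\card}[1]{\lvert #1\rvert}

\begin{document}

\title{A Short Proof of the Product Theorem for Boundary Braids}
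\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20F65}
\keywords{Braid groups, boundary braids, orthoscheme metric}

\begin{abstract}
A boundary braid is a braid in which some chosen strands can be kept in
the boundary of the disk. Dougherty, McCammond and Witzel proved that
these braids span a subcomplex of the dual braid complex that is the
metric product of a smaller dual braid complex and a Euclidean
polyhedron. We give a short, elementary proof. Shrinking the other
strands toward the center shows that a boundary braid consists of two
independent pieces: a motion on a circle and a braid with fewer strands.
Both factors of the product can be read off from this description, and
so can the semidirect product structure of the groupoid of boundary
braids.
\end{abstract}

\maketitle

\noindent
An element of the braid group $\braid_n$ is a motion of $n$ points in the
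closed unit disk $\D$, taken up to homotopy. Let the points start on the
boundary circle, number them by $[n]=\{1,\ldots,n\}$, and choose
$B\subseteq[n]$. Dougherty, McCammond and Witzel \cite{DMW} call a braid a
\emph{$(B,\cdot)$-boundary braid} if it can be performed without the
chosen points leaving the circle. The set $\braid_n(B,\cdot)$ of these
braids contains the group $\fix_n(B)$ of \emph{fix braids}, for which the
chosen points need not move at all, and a distinguished set
$\move_n(B,\cdot)$ of \emph{move braids} (Definition~\ref{def:fix-move}).
This article gives a short proof of the three main results of \cite{DMW}.
The first is a factorization.

\begin{introtheorem}\label{thm:A}
For every $B\subseteq[n]$, each $\beta\in\braid_n(B,\cdot)$ can be written
in exactly one way as $\beta=\fix^B(\beta)\,\move^B(\beta)$ with
$\fix^B(\beta)\in\fix_n(B)$ and $\move^B(\beta)\in\move_n(B,\cdot)$.
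\end{introtheorem}

\noindent
The central result concerns Brady's \emph{dual braid complex}
$\comp(\braid_n)$ \cite{Brady}, with the orthoscheme metric of Brady and
McCammond \cite{BM}. Their conjecture that this space is $\cat(0)$ was
confirmed for $n\le5$ in \cite{BM}, for $n=6$ by Haettel, Kielak and
Schwer \cite{HKS}, and for $n=7$ by Jeong \cite{Jeong}. For a set $X$ of
braids, let $\comp(X)$ be the full subcomplex on $X$ with its own length
metric.

\begin{introtheorem}\label{thm:B}
For every $B\subseteq[n]$, the factorization of Theorem~\ref{thm:A}
induces an isometry
\[
\comp(\braid_n(B,\cdot))\cong\comp(\fix_n(B))\times\comp(\move_n(B,\cdot)),
\]
which is a simplicial isomorphism onto the canonical triangulation of the
product. The first factor is isomorphic to $\comp(\braid_{n-\card B})$.
The second is the product of $\R$ and a Euclidean simplex (or a point, if
$B=\emptyset$). Hence $\comp(\braid_n(B,\cdot))$ is $\cat(0)$ exactly when
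$\comp(\braid_{n-\card B})$ is.
\end{introtheorem}

\noindent
As $B$ varies, the boundary braids, fix braids and move braids form
groupoids, and the third result describes how these fit together.

\begin{introtheorem}\label{thm:C}
There is a semidirect product decomposition of groupoids
$\braid_n(\cdot,\cdot)\cong\fix_n(\cdot)\rtimes\move_n(\cdot,\cdot)$.
\end{introtheorem}

\noindent
The proof in \cite{DMW}, which is the only earlier one we know, goes from
local to global. It uses the lattice order on $\braid_n$ to split the poset
of dual simple boundary braids, and it constructs the move braids by
developing one factor over the universal cover of a combinatorial
configuration space. Its analysis of the boundary strands also uses
intersections of parabolic subgroups.

We begin with the global splitting instead. Once the strands outside $B$
have been pulled off the circle, they no longer interact with the strands
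in $B$. So a boundary braid is just a pair, consisting of an \emph{outer
part} on the circle and an arbitrary \emph{inner part}. The move braids
then have a direct description: the inner part also runs along a circle,
and the displacements of all $n$ strands add up to zero. Theorems
\ref{thm:A} and~\ref{thm:C} follow at once, and Theorem~\ref{thm:B}
reduces to recognizing the dual simple braids. The lattice order,
intersections of parabolic subgroups and the developing argument are not
needed. The only relation in $\braid_n$ that we quote is the
factorization \eqref{eq:rotation} of a rotation into half twists.

No result of \cite{DMW} is assumed, but several ingredients come from
there: wrapping numbers, their use as coordinates on a dilated column,
and the description and factorization of dual simple boundary braids.
Columns and products of orthoscheme complexes go back to \cite{BM}. The
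ray in Lemma~\ref{lem:wrapping} is borrowed from the usual proof of
Brouwer's fixed point theorem. What we add is the use of the inner part as
a second coordinate and the resulting description of move braids.

There are three parts. Sections \ref{sec:motions} and~\ref{sec:simple}
collect what we need about braids, and Section~\ref{sec:complexes} does
the same for orthoscheme complexes. Sections \ref{sec:boundary}
through~\ref{sec:groupoid} prove the theorems.

\part{Braids}

\noindent
Throughout, $n\ge3$, as in \cite{DMW}. We identify $\partial\D$ with
$\R/n\Z$ by $t\mapsto e^{2\pi it/n}$, so that $[n]$ is a subset of the
circle, and we write $B^c=[n]-B$. In \cite{DMW} the disk is the polygon
spanned by $[n]$. This makes no difference, since the radial homeomorphism
from the polygon to $\D$ preserves the boundary and is isotopic to the
inclusion through embeddings that fix $[n]$.

\section{Motions and Slides}\label{sec:motions}

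This section classifies motions on the circle and shows that a braid
remembers how far a boundary strand has traveled.

\begin{defn}[Motions]
Let $A,A'\subset\partial\D$ be finite sets of equal size. A \emph{motion}
$f$ from $A$ to $A'$ is a path from $A$ to $A'$ in the space of
configurations of $\card A$ distinct unlabeled points in $\D$. Its strand
starting at $a\in A$ is denoted $f^a$. Homotopies fix endpoints, and
motions are multiplied from left to right. The homotopy classes of motions
from $A$ to itself form a group $\braid_A$, and $\braid_n=\braid_{[n]}$.
\end{defn}

\begin{defn}[Slides]
A \emph{slide} is a motion whose strands all lie in $\partial\D$. Two
slides are \emph{equivalent} if they are homotopic through slides. The
\emph{displacement} of a path in $\partial\D$ is the endpoint minus the
starting point of a lift to $\R$. The \emph{total displacement} of a slide
is the sum of the displacements of its strands.
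\end{defn}

\begin{lem}[Slides]\label{lem:slides}
Let $B=\{b_1<\cdots<b_k\}\subseteq[n]$ with $k\ge1$, and let
\[
V_k=\{x\in\Z^k \mid x_1<\cdots<x_k<x_1+n\}.
\]
\begin{enumerate}
\item The classes of slides from $B$ to subsets of $[n]$ are in bijection
with $V_k$. A slide with displacements $w_1,\ldots,w_k$ corresponds to
$(b_1+w_1,\ldots,b_k+w_k)$.
\item If $C\subseteq[n]$ has size $k$, then total displacement is a
bijection from the classes of slides from $B$ to $C$ onto the integers
congruent to $\sum C-\sum B$ modulo $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Lifting the strands to $\R$ identifies the slides out of $B$ with the paths
out of $(b_1,\ldots,b_k)$ in the convex set
$\{x\in\R^k\mid x_1<\cdots<x_k<x_1+n\}$. This gives (1). The points of $V_k$
that reduce to $C$ are the lists of $k$ consecutive elements of $C+n\Z$.
One of these lists has sum $\sum C$, and passing from a list to the next
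raises the sum by $n$. This gives (2).
\end{proof}

\noindent
For distinct $u,v\in\D$, let $r(u,v)\in\partial\D$ be the point where the
ray from $u$ through $v$ leaves $\D$. The map $r$ is continuous, and
$r(u,v)=v$ when $v\in\partial\D$. For distinct strands $f^a$ and $f^b$ of
a motion, we call the displacement of $t\mapsto r(f^a(t),f^b(t))$ the
\emph{displacement of $f^b$ as seen from $f^a$}.

\begin{lem}[Seeing a strand]\label{lem:wrapping}
The displacement of $f^b$ as seen from $f^a$ depends only on $a$, $b$ and
the homotopy class of $f$. If $f^b$ lies in $\partial\D$, then it equals
the displacement of $f^b$, whatever $a$ is.
\end{lem}

\begin{proof}
A homotopy of $f$ gives a homotopy of the path $r(f^a,f^b)$ that fixes its
endpoints. If $f^b$ lies in $\partial\D$, then this path is $f^b$.
\end{proof}

\section{Dual Simple Braids}\label{sec:simple}

We recall the generators of Birman, Ko and Lee \cite{BKL} and Brady
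\cite{Brady}, and record two of their properties.

\begin{defn}[Dual simple braids]
Let $A\subset\partial\D$ be finite. For $Q\subseteq A$, the \emph{rotation}
$\delta_Q\in\braid_A$ moves each point of $Q$ counterclockwise to the next
one along a side of the convex hull of $Q$, and fixes $A-Q$. When
$\card Q=2$ the hull is thickened to a thin bigon, either side of which
may be taken to be the chord, and $\delta_Q$ is a half twist. When
$\card Q=1$ it is trivial. A partition $\pi$ of $A$ is \emph{noncrossing}
if its blocks have disjoint convex hulls. The rotations of its blocks then
commute and can be performed simultaneously. Their product $\delta_\pi$ is
a \emph{dual simple braid}, of \emph{rank} $\rk\pi=\card A-\card\pi$.
\end{defn}

\noindent
If $q_1,\ldots,q_m$ is a counterclockwise listing of $Q$, starting
anywhere, then
\begin{equation}\label{eq:rotation}
\delta_Q=\delta_{\{q_{m-1},q_m\}}\cdots\delta_{\{q_2,q_3\}}\,
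\delta_{\{q_1,q_2\}}.
\end{equation}
This is the standard factorization of a rotation; see \cite{BKL,Brady}. It
shows that the exponent sum homomorphism $h\colon\braid_n\to\Z$, which
takes each of these half twists to $1$, satisfies $h(\delta_\pi)=\rk\pi$.
For $c\in[n]$ we write $\sigma_c=\delta_{\{c,c+1\}}$, with $c+1$ read
modulo $n$.

\begin{lem}[Merging]\label{lem:merge}
Let $\rho$ be a partition of $[n]$ in which $c$ is a singleton, and form
$\pi$ by adding $c$ to the block of $c+1$. Then $\pi$ is noncrossing if
and only if $\rho$ is, and in that case $\delta_\pi=\delta_\rho\sigma_c$.
\end{lem}

\begin{proof}
No point of $[n]$ lies between $c$ and $c+1$, so a chord of another block
never separates them. This gives the first claim. For the second, apply
\eqref{eq:rotation} to the enlarged block with $q_1=c$ and $q_2=c+1$.
\end{proof}

\begin{lem}[Sliding]\label{lem:conjugate}
If $s$ is a slide from $A$ to $A'$, then the isomorphism
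$\braid_A\to\braid_{A'}$ given by $\gamma\mapsto s^{-1}\gamma s$ restricts
to a rank-preserving bijection between the dual simple braids.
\end{lem}

\begin{proof}
A slide preserves cyclic order. It therefore carries each noncrossing
partition $\pi_0$ of $A$ through noncrossing partitions $\pi_t$ of $s(t)$,
and $\pi_0\mapsto\pi_1$ is a rank-preserving bijection. The loops
representing $\delta_{\pi_t}$ vary continuously as their basepoint
traverses $s$, so $\delta_{\pi_1}=s^{-1}\delta_{\pi_0}s$.
\end{proof}

\part{Complexes}

\noindent
The material in this part is standard; compare \cite[Sections 5 and 8]{BM}
and \cite[Sections 7 and 8]{DMW}. We include the short proofs.

\section{Products and Columns}\label{sec:complexes}

All of our complexes come from the following construction.

\begin{defn}[Orthoscheme complexes]
A \emph{graded set} is a set $X$ with a reflexive, not necessarily
transitive, relation $\preceq$ and a \emph{height} $h\colon X\to\Z$ such
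that $h(u)<h(v)$ whenever $u\preceq v$ and $u\ne v$. The complex $\comp(X)$
has a simplex for each list of distinct elements $v_0,\ldots,v_m$ with
$v_i\preceq v_j$ for all $i<j$. This simplex is given the Euclidean metric
in which $v_i$ and $v_j$ are at distance $\sqrt{h(v_j)-h(v_i)}$, making it
an \emph{orthoscheme}, and $\comp(X)$ is given the length metric. A
product $X\times Y$ of graded sets is graded by taking $\preceq$
componentwise and adding heights.
\end{defn}

\begin{defn}[Dual braid complex]
Grade $\braid_n$ by the exponent sum $h$, with $\beta\preceq\beta'$ when
$\beta^{-1}\beta'$ is dual simple. Then $\comp(\braid_n)$ is the
\emph{dual braid complex} with its orthoscheme metric. Subsets of
$\braid_n$ inherit the grading, and their complexes are the full
subcomplexes.
\end{defn}

\begin{lem}[Products]\label{lem:product}
For graded sets $X$ and $Y$, the complex $\comp(X\times Y)$ is isometric to
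the metric product $\comp(X)\times\comp(Y)$, of which it is the canonical
triangulation.
\end{lem}

\begin{proof}
The simplices of $\comp(X\times Y)$ are the chains of vertices in the cells
$\sigma\times\tau$, where $\sigma$ and $\tau$ are simplices of the factors.
These chains form the canonical triangulation of a product of ordered
simplicial complexes \cite[Section~II.8]{ES}. So the identity on vertices
extends to a bijection that is affine on each simplex. Squared edge
lengths are height differences, and heights add, so by Pythagoras the
bijection is isometric on each simplex. It therefore preserves the lengths
of piecewise affine paths. Finally, a path in the product whose
projections have lengths $a$ and $b$ has length at least $\sqrt{a^2+b^2}$,
with equality when both have constant speed. Thus the length metric is the
product metric.
\end{proof}

\noindent
Grade $\Z^k$, and hence $V_k$, by $h(x)=\sum x_i$, with $x\preceq y$ when
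$y-x\in\{0,1\}^k$.

\begin{lem}[Columns]\label{lem:column}
For $0<k<n$, the complex $\comp(V_k)$ is isometric to the product of $\R$
and a Euclidean $(k-1)$-simplex.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:product}, $\comp(\Z^k)$ is Euclidean $\R^k$, cut into
simplices by the hyperplanes on which some $x_i$ or $x_i-x_j$ is a given
integer. Put $g_i=x_{i+1}-x_i$ for $i<k$ and $g_k=x_1+n-x_k$. The region
$K$ where all $g_i\ge1$ is bounded by such hyperplanes, so it is a
subcomplex, with vertex set $V_k$. Being convex, it is full and its length
metric is Euclidean. Thus $K=\comp(V_k)$. It is invariant under
translation along $(1,\ldots,1)$, and the functions $g_i$ identify an
orthogonal cross section affinely with the simplex
$\{g\in\R^k\mid g_i\ge1,\ \sum g_i=n\}$.
\end{proof}

\part{Boundary Braids}

\noindent
We first dispose of two extreme cases. If $B=\emptyset$, then every braid
is a fix braid and the only move braid is the identity. If $B=[n]$, then
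the boundary braids are the powers of $\delta=\delta_{[n]}$ by
Lemma~\ref{lem:slides}(2). They all count as move braids, and the only fix
braid is the identity. Since $h(\delta^j)=j(n-1)$ and ranks lie between
$0$ and $n-1$, only $1$ and $\delta$ are dual simple, so the complex is a
line. All three theorems are clear in these cases. From now on, $B$ and
$C$ are nonempty proper subsets of $[n]$.

\section{Outer and Inner Parts}\label{sec:boundary}

In this section we separate the boundary strands from the others and
deduce Theorem~\ref{thm:A}.

\begin{defn}[Boundary braids]
The set $\braid_n(B,C)$ consists of the braids that have a representative
$g\cup f$, where $g$ is a slide from $B$ to $C$ and $f$ is a motion from
$B^c$ to $C^c$. The equivalence class of $g$ is the \emph{outer part} of
the braid, and the displacements of $g$ are its \emph{wrapping numbers}.
The homotopy class of $f$ is the \emph{inner part}. A dot in place of $C$
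denotes the union over all $C$. Boundary braids form a groupoid whose
objects are the subsets of $[n]$.
\end{defn}

\begin{prop}[Separation]\label{prop:separate}
Outer and inner parts are well defined and respect products. Each pair
consisting of a class of slides from $B$ to $C$ and a class of motions
from $B^c$ to $C^c$ comes from exactly one braid in $\braid_n(B,C)$.
\end{prop}

\begin{proof}
The wrapping numbers depend only on the braid by Lemma~\ref{lem:wrapping},
and they determine the outer part by Lemma~\ref{lem:slides}(1). The inner
part is well defined because a homotopy of motions restricts to any subset
of the strands. Both clearly respect concatenation.

Let $\lambda(t)=1-t(1-t)$, and write $\lambda f$ for the motion $f$ scaled
at time $t$ by the factor $\lambda(t)$. It is homotopic to $f$ and avoids
$\partial\D$ for $0<t<1$. So for \emph{any} slide $g$ from $B$ to $C$ and
\emph{any} motion $f$ from $B^c$ to $C^c$, the union $g\cup\lambda f$ is a
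motion. It represents a boundary braid whose parts are $g$ and $f$. The
same formula applies to homotopies, so this braid depends only on the
classes of $g$ and $f$. Finally, if $g\cup f$ is already a motion, then
$g\cup(1-u+u\lambda)f$ for $0\le u\le1$ is a homotopy from it to
$g\cup\lambda f$. Hence a boundary braid is determined by its parts.
\end{proof}

\begin{defn}[Fix and move braids]\label{def:fix-move}
The group $\fix_n(B)$ consists of the braids that have a representative
whose strands starting in $B$ are constant. A braid in $\braid_n(B,C)$
belongs to $\move_n(B,C)$ if its inner part is represented by a slide whose
total displacement is the negative of that of its outer part.
\end{defn}

\noindent
Remark~\ref{rem:agree} checks that these are the move braids of
\cite{DMW}. Total displacements add, so move braids form a subgroupoid.
Taking $g$ constant in $g\cup\lambda f$ shows that $\fix_n(B)$ consists of
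all boundary braids with trivial outer part. Thus the inner part is an
isomorphism $\fix_n(B)\to\braid_{B^c}$.

\begin{lem}[Move braids]\label{lem:move}
Each class of slides from $B$ to $C$ is the outer part of exactly one move
braid.
\end{lem}

\begin{proof}
Let $N$ be its total displacement. Modulo $n$ we have
$-N\equiv\sum B-\sum C=\sum C^c-\sum B^c$. By Lemma~\ref{lem:slides}(2)
there is exactly one class of slides from $B^c$ to $C^c$ with total
displacement $-N$. Now apply Proposition~\ref{prop:separate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $\mu\in\move_n(B,\cdot)$, the braid $\beta\mu^{-1}$ lies in $\fix_n(B)$
if and only if $\mu$ and $\beta$ have the same outer part. By
Lemma~\ref{lem:move} there is exactly one such $\mu$.
\end{proof}

\section{Dual Simple Boundary Braids}\label{sec:simple-boundary}

To find the edges of the complex, we determine which boundary braids are
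dual simple.

\begin{lem}[Chords]\label{lem:chord}
If $\delta_\pi\in\braid_n(C,\cdot)$, then each $c\in C$ is a singleton of
$\pi$ or lies in the same block as $c+1$.
\end{lem}

\begin{proof}
Otherwise the strand starting at $c$ runs along the chord from $c$ to
$c+\ell$, where $1<\ell<n$. This chord divides the circle into the arcs
$I=[c,c+\ell]$ and $J=[c+\ell,c+n]$. Since $\pi$ is noncrossing, the strand
starting at $c+1$ stays strictly on the $I$ side of the chord. Rays from
it through the chord leave the disk in $J$, so it sees the displacement
$\ell-n$. The strand starting at $c+\ell$ is strictly on the $J$ side for
$0<t<1$. Its rays leave the disk in $I$, so it sees the displacement
$\ell$. This contradicts Lemma~\ref{lem:wrapping}.
\end{proof}

\begin{prop}[Recognition]\label{prop:simple}
A braid $\beta\in\braid_n(C,\cdot)$ is dual simple if and only if its
wrapping numbers lie in $\{0,1\}$ and $\fix^C(\beta)=\delta_\rho$ for a
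noncrossing partition $\rho$ in which every element of $C$ is a singleton.
In that case $h(\move^C(\beta))$ is the sum of the wrapping numbers.
\end{prop}

\begin{proof}
Call $S\subseteq C$ \emph{movable} if $c\in S$ and $c+1\in C$ imply
$c+1\in S$. Since $S\ne[n]$, we can list a movable set as $c_1,\ldots,c_m$
with $c+1$ before $c$ whenever both occur. Put
$\nu_S=\sigma_{c_1}\cdots\sigma_{c_m}$, and follow the strands starting in
$C$ through this product. When the factor $\sigma_c$ is reached, one of
them is at $c$ and none is at $c+1$. This factor moves the strand at $c$
one step forward along the circle, and its inner part is a slide by one
step backward, so it is a move braid. Hence $\nu_S\in\move_n(C,\cdot)$,
with wrapping number $1$ on $S$ and $0$ on $C-S$. Also $h(\nu_S)=\card S$.

Let $\rho$ be a partition of $[n]$ in which every element of $C$ is a
singleton. Form $\pi$ by adding $c$ to the block of $c+1$ for
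$c=c_1,\ldots,c_m$ in turn. Each $c$ is still a singleton when its turn
comes. By Lemma~\ref{lem:merge}, $\pi$ is noncrossing if and only if $\rho$
is, and then
\begin{equation}\label{eq:factor}
\delta_\pi=\delta_\rho\,\nu_S .
\end{equation}
Since $\delta_\rho\in\fix_n(C)$, this is the factorization of
Theorem~\ref{thm:A}.

Now suppose $\beta=\delta_\pi$, and let $S$ be the set of elements of $C$
that are not singletons of $\pi$. By Lemma~\ref{lem:chord}, each $c\in S$
shares a block with $c+1$. So $S$ is movable, and $\pi$ arises as above
from the partition $\rho$ obtained by splitting off the elements of $C$ as
singletons. Thus \eqref{eq:factor} shows that $\beta$ has the stated form
and gives the value of $h(\move^C(\beta))$.

Conversely, suppose $\beta$ has the stated form. The set $S$ where the
wrapping number is $1$ is movable, because no two strands end at the same
point. The move braids $\move^C(\beta)$ and $\nu_S$ have the same wrapping
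numbers, so they are equal. Hence $\beta=\delta_\rho\nu_S$ is dual simple
by \eqref{eq:factor}.
\end{proof}

\begin{cor}[Dual simple factors]\label{cor:simple}
\leavevmode
\begin{enumerate}
\item A braid in $\fix_n(C)$ is dual simple if and only if its inner part
is, and then the two have the same rank.
\item A braid in $\move_n(C,\cdot)$ is dual simple if and only if its
wrapping numbers lie in $\{0,1\}$, and then its rank is their sum.
\item A braid $\beta\in\braid_n(C,\cdot)$ is dual simple if and only if
both $\fix^C(\beta)$ and $\move^C(\beta)$ are.
\end{enumerate}
\end{cor}

\begin{proof}
By the proposition, the dual simple braids in $\fix_n(C)$ are the
$\delta_\rho$ in which the elements of $C$ are singletons. The isomorphism
$\fix_n(C)\to\braid_{C^c}$ deletes these singletons, which gives (1).
Statement (2) is the case $\fix^C(\beta)=1$ of the proposition. Statement
(3) follows because $\beta$ and $\move^C(\beta)$ have the same wrapping
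numbers.
\end{proof}

\section{The Complex of Boundary Braids}\label{sec:complex}

The product theorem now comes down to one line of algebra.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, multiplication is a bijection
\[
\fix_n(B)\times\move_n(B,\cdot)\to\braid_n(B,\cdot),
\]
and it preserves heights because $h$ is a homomorphism. Let
$\beta=\varphi\mu$ and $\beta'=\varphi'\mu'$ be two such products, with
$\mu\in\move_n(B,C)$. Then
\[
\beta^{-1}\beta'
=\bigl(\mu^{-1}(\varphi^{-1}\varphi')\mu\bigr)\,\bigl(\mu^{-1}\mu'\bigr).
\]
The first factor has trivial outer part, so it lies in $\fix_n(C)$, and the
second lies in $\move_n(C,\cdot)$. By Corollary~\ref{cor:simple}(3),
$\beta^{-1}\beta'$ is dual simple if and only if both factors are. The
inner part of the first factor is that of $\varphi^{-1}\varphi'$
conjugated by a slide. By Corollary~\ref{cor:simple}(1) and
Lemma~\ref{lem:conjugate}, this factor is dual simple if and only if
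$\varphi^{-1}\varphi'$ is. Therefore
\[
\beta\preceq\beta'\quad\Longleftrightarrow\quad
\varphi\preceq\varphi'\ \text{ and }\ \mu\preceq\mu'.
\]
So multiplication is an isomorphism of graded sets, and
Lemma~\ref{lem:product} gives the product decomposition.

It remains to identify the factors. Let $k=\card B$. Taking the inner part
and then sliding $B^c$ to the $(n-k)$-th roots of unity gives an
isomorphism $\fix_n(B)\to\braid_{n-k}$. It matches up the dual simple
braids and their ranks, by Corollary~\ref{cor:simple}(1) and
Lemma~\ref{lem:conjugate}. Hence $\comp(\fix_n(B))\cong\comp(\braid_{n-k})$.

By Lemmas \ref{lem:move} and~\ref{lem:slides}(1), the outer part gives a
bijection $x\colon\move_n(B,\cdot)\to V_k$. The wrapping numbers of
$\mu^{-1}\mu'$ are the coordinates of $x(\mu')-x(\mu)$. By
Corollary~\ref{cor:simple}(2), we have $\mu\preceq\mu'$ if and only if
$x(\mu)\preceq x(\mu')$, and corresponding edges have equal length. Hence
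$\comp(\move_n(B,\cdot))\cong\comp(V_k)$, which is $\R$ times a Euclidean
simplex by Lemma~\ref{lem:column}.

This last space is convex in $\R^k$, so it is $\cat(0)$. The final
assertion follows because a metric product is $\cat(0)$ if and only if
both factors are \cite[II.1.15--1.16]{BH}.
\end{proof}

\begin{rem}[The two definitions of move braids]\label{rem:agree}
In \cite[Section~13]{DMW}, the move braids are the vertices reached from
the identity along certain edges, traversed in either direction. At a
vertex in $\braid_n(B,C)$, the allowed outgoing edges are labeled by those
$\delta_\pi\in\braid_n(C,\cdot)$ for which $\pi$ becomes the discrete
partition when the elements of $C$ are split off as singletons. By
\eqref{eq:factor} these labels are exactly the braids $\nu_S$, that is, the
dual simple move braids of Definition~\ref{def:fix-move}. Since our complex
$\comp(\move_n(B,\cdot))$ is connected, the two definitions give the same
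set. They therefore give the same maps $\fix^B$ and $\move^B$.
\end{rem}

\section{The Groupoid of Boundary Braids}\label{sec:groupoid}

The algebraic statement needs only Section~\ref{sec:boundary}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The outer part is a morphism from $\braid_n(\cdot,\cdot)$ to the groupoid
of classes of slides between subsets of $[n]$, and it is the identity on
objects. Its kernel is $\fix_n(\cdot)$, which is therefore a normal
subgroupoid. By Lemma~\ref{lem:move} it restricts to an isomorphism on
$\move_n(\cdot,\cdot)$. Thus $\braid_n(\cdot,\cdot)$ is the semidirect
product of the two. In concrete terms, every boundary braid is uniquely a
fix braid times a move braid. Moreover, if $\varphi\mu=\mu'\varphi'$ with
$\mu,\mu'\in\move_n(B,C)$, $\varphi\in\fix_n(B)$ and $\varphi'\in\fix_n(C)$,
then $\mu$ and $\mu'$ have the same outer part, so $\mu=\mu'$.
\end{proof}

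\end{document}
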